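\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\ke}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\dt}{\partial_t}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[A Lyapunov functional for a GL equation with low dissipation]
{A Lyapunov functional for long waves in a complex Ginzburg-Landau equation with low dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miot proved that long-wave perturbations of a constant state of the weakly dissipative
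Gross-Pitaevskii equation on $\RN$ stay bounded and never develop a zero. We give a short proof of
this theorem, with the same dependence on the small parameters, by showing that one explicit
quadratic form in the logarithm of the solution decreases in time. Her estimates comparing the
perturbation with a damped wave follow from the same inequality.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the complex Ginzburg-Landau equation
\begin{equation}\tag{C}\label{cgl}
\dt\Psi=(\ke+i)\big[\Delta\Psi+\Psi(1-|\Psi|^2)\big]\quad\text{on }\R_+\times\RN,
\end{equation}
where $N\geq1$ and $0<\ke\leq1$. Following Miot \cite{Miot}, we fix $0<\eps\leq1$ and look at
perturbations of the state $\Psi=1$ with wavelength of order $\eps^{-1}$:
\begin{equation}\label{ansatz}
\Psi(t,x)=\big(\rho e^{i\varphi}\big)(\eps t,\eps x),\qquad
\rho^2=1+\frac{\eps}{\sqrt2}\,a,\qquad u=2\nabla\varphi .
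\end{equation}
In terms of $(a,u)$ and of the ratio $\nu=\ke/\eps$, Eq. \eqref{cgl} becomes\footnote{The factor $a$
in the damping term is missing from display (1.2) of \cite{Miot}. This is a misprint, see (2.3) there.}
\begin{equation}\label{au}
\begin{cases}
\dt a+\sqrt2\diver u+2\nu a-\ke\eps\Delta a=f\\
\dt u+\sqrt2\nabla a-\ke\eps\Delta u=g,
\end{cases}
\end{equation}
where
\begin{equation}\label{fg}
\begin{cases}
\displaystyle f=-\sqrt2\ke\Big(2|\nabla\rho|^2+\rho^2\frac{|u|^2}{2}+a^2\Big)-\eps\diver(au)\\[2mm]
\displaystyle g=\ke\eps\nabla\Big(\frac{\nabla\rho^2}{\rho^2}\cdot u\Big)
+2\eps\nabla\frac{\Delta\rho}{\rho}-\eps\,u\cdot\nabla u .
\end{cases}
\end{equation}
It is part of the definition of a solution that $\rho^2>0$.

Our purpose is to give a simpler proof of the main result of \cite{Miot}, Theorem 1.1 there.

\begin{thm}\label{main}
Let $s>1+N/2$. There are positive constants $K_1$ and $K_2$, depending only on $s$ and $N$, for which
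the following holds whenever $0<\ke\leq1$ and $0<\eps\leq1$. Let $(a^0,\varphi^0)\in H^{s+1}(\RN)^2$
and $u^0=2\nabla\varphi^0$ satisfy
\[
M_0:=\|(a^0,u^0)\|_{H^s}+\eps\|a^0\|_{H^{s+1}}+\|\varphi^0\|_{L^2}
\leq\frac{\min(\nu,\ke^{-1},\eps^{-1})}{K_1}.
\]
Then \eqref{au}-\eqref{fg} has exactly one solution $(a,u)\in C(\R_+,H^{s+1}\times H^s)$ with initial
value $(a^0,u^0)$. It obeys the bound
\[
\|(a,u)\|_{L^\infty(H^s)}+\eps\|a\|_{L^\infty(H^{s+1})}\leq K_2M_0,
\]
and the associated solution of \eqref{cgl} satisfies $\big\||\Psi(t)|^2-1\big\|_\infty<1/2$ for every
$t\geq0$.
\end{thm}

\begin{remark}
In \cite{Miot}, $s$ is an integer and $\ke\leq\ke_0(s,N)$. Neither restriction is needed here.
\end{remark}

The proof also yields the asymptotic dynamics. For $\gamma\geq0$, let
$(a_\gamma,u_\gamma)\in C(\R_+,H^s)$ be the solution with initial value $(a^0,u^0)$ of the linear
system
\begin{equation}\label{lin}
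\begin{cases}
\dt a+\sqrt2\diver u+2\nu a-\gamma\Delta a=0\\
\dt u+\sqrt2\nabla a-\gamma\Delta u=0.
\end{cases}
\end{equation}
For $\gamma=0$ this is the damped wave equation, and for $\gamma=\ke\eps$ it is the left-hand side of
\eqref{au}.

\begin{thm}\label{comp}
In the setting of Theorem \ref{main}, let $W_\gamma=(a-a_\gamma,u-u_\gamma)$ and $\mu=\min(1,\nu)$.
There is $K_3=K_3(s,N)$ such that for all $t\geq0$ and $j\in\{1,2\}$
\begin{align}
\|W_0(t)\|_{H^{s-2}}&\leq K_3(\eps\ke t)^{1/2}\mu^{-1}(M_0^2+M_0),\label{c1}\\
\|W_{\ke\eps}(t)\|_{H^{s-j}}&\leq K_3\Big(\min\big(\ke\mu^{-1},(\eps\ke t)^{1/2}\big)\frac{M_0^2}{\mu}
+\eps^{j-1}\min\big(1,(\nu t)^{1/2}\big)\frac{M_0}{\nu}\Big),\label{c2}\\
\|W_{\ke\eps}(t)\|_{H^s}&\leq K_3M_0.\label{c3}
\end{align}
\end{thm}

Estimate \eqref{c1} is Theorem 1.2 of \cite{Miot}. Since $\ke\mu^{-1}=\max(\ke,\eps)$ and
$\max(\ke,\eps)M_0\leq1/K_1$, estimates \eqref{c2} and \eqref{c3} imply the five estimates of
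Theorem 1.3 there.

\medskip

The regime \eqref{ansatz} was studied for the Gross-Pitaevskii equation ($\ke=0$) by Bethuel, Danchin
and Smets \cite{BDS}. They used weighted energy estimates for an augmented system, in the line of
\cite{BDD}. The proof in \cite{Miot}, the only earlier one we know of, has two parts. The first
extends these weighted estimates to $\ke>0$. The second obtains space-time bounds by diagonalizing the
linearized system and applying Duhamel's formula and maximal regularity in three frequency regions.
We replace both parts by one differential inequality, proved in Section \ref{sec:proof}. It involves
no variable weight, no spectral computation and no frequency decomposition.

The tools are classical. Our unknown is $\ln\Psi$, whose gradient is a multiple of the complex velocity
of \cite{BDS,Miot}. Logarithmic polar coordinates are common in stability problems with fixed
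coefficients, see for instance \cite{HRS,Alex}. Adding a cross term to an energy in order to reveal a
hidden dissipation goes back at least to Matsumura and Nishida \cite{MN} and to Shizuta and Kawashima
\cite{SK}, see also \cite{BZ,Dan}. A related correction is used by Shakarov \cite{Sha} for a damped
Schr\"odinger equation on the torus. One cubic term is handled by Kato's inequality
\cite{Kato,KP}. Our contribution is the functional \eqref{defL} below, and the observation that it
closes the estimates in the whole range of Theorem \ref{main}.

\section{General strategy}

From now on $C$ denotes constants that depend only on $s$ and $N$. We set $\Lambda=(1-\Delta)^{1/2}$
and reserve the notations
\[
\ps{h}{k}=\operatorname{Re}\int_{\RN}\Lambda^sh\cdot\overline{\Lambda^sk}\,dx,\qquad
\|h\|=\ps hh^{1/2}
\]
for the real scalar product and the norm of $H^s$.

We work with the unknown
\[
w=\sigma+i\varphi,\qquad \sigma=\ln\rho .
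\]
Substituting $\Psi(t,x)=e^{w(\eps t,\eps x)}$ in \eqref{cgl} gives the semilinear equation
\begin{equation}\label{w}
\eps^{-1}\dt w=(\ke+i)P,\qquad P=-Lw-|\nabla\varphi|^2+R,
\end{equation}
where
\[
Lw=-\Delta w+2\eps^{-2}\sigma,\qquad
R=|\nabla\sigma|^2+2i\nabla\sigma\cdot\nabla\varphi-\eps^{-2}\big(e^{2\sigma}-1-2\sigma\big).
\]
The operator $L$ is $\R$-linear and symmetric for $\ps\cdot\cdot$. The local theory for \eqref{w} is
routine.

\begin{proposition}\label{local}
For $w^0\in H^{s+1}$, Eq. \eqref{w} has a unique maximal solution $w\in C([0,T^*),H^{s+1})$ with
$w(0)=w^0$. If $T^*<\infty$, then $\|w(t)\|_{H^{s+1}}$ is unbounded. Moreover $\Delta w$ and $\dt w$
belong to $L^2(0,T;H^s)$ for all $T<T^*$.
\end{proposition}

We introduce two parameters,
\[
m=\min(\nu,\ke^{-1}),\qquad \la=\min(\ke\eps^{-2},\ke^{-1}).
\]
Since $\nu\leq\eps^{-1}$, the number $m$ is the minimum that appears in Theorem \ref{main}. About $\la$,
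the proof of that theorem uses only that
\begin{equation}\label{par}
m\leq\la,\qquad \la\ke\leq1,\qquad \la\eps^2\leq\ke .
\end{equation}
The amplitude, the velocity and the dissipation are measured by
\[
S=\big(\|\nabla\sigma\|^2+2\eps^{-2}\|\sigma\|^2\big)^{1/2},\qquad V=\|\nabla\varphi\|,\qquad D=\|Lw\|.
\]
The norm to be controlled and the Lyapunov functional are
\begin{equation}\label{defL}
X=\big(S^2+V^2+\la\ke\|\varphi\|^2\big)^{1/2},\qquad \LL=X^2-2\la\ps\sigma\varphi .
\end{equation}
By \eqref{par} we have
$2\la|\ps\sigma\varphi|\leq2\eps^{-1}\|\sigma\|\sqrt{\la\ke}\,\|\varphi\|\leq X^2/\sqrt2$, so that
\begin{equation}\label{equiv}
\tfrac14X^2\leq\LL\leq2X^2 .
\end{equation}

The heart of the paper is the following inequality.

\begin{proposition}\label{lyap}
There is $C_0=C_0(s,N)\geq1$ with the following property. Along any solution given by Proposition
\ref{local}, $\LL$ is locally absolutely continuous, and at almost every time at which $X\leq m$,
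\[
\frac1{2\eps}\frac{d\LL}{dt}+\Big(\frac14-C_0\frac Xm\Big)\big(\ke D^2+\la V^2\big)\leq0 .
\]
\end{proposition}

The splitting of $P$ in \eqref{w} is what makes this work. Each term of $R$ contains a factor $\sigma$,
and $\sigma$ is so strongly damped that $R$ can be absorbed by $\ke D^2$ when $X\ll\nu$. Thus the loss
of a derivative, which calls for the weights of \cite{BDS}, is harmless under the hypothesis of
Theorem \ref{main}. The other nonlinearity, $|\nabla\varphi|^2$, is that of the Burgers equation. Its
main contribution is $O(V^3)$, and the cross term in $\LL$ supplies the dissipation $\la V^2$ that
absorbs it.

\medskip

Section \ref{sec:cauchy} contains the proof of Proposition \ref{local} and the passage between $w$ and
$(a,u)$. Proposition \ref{lyap} is proved in Section \ref{sec:proof}, and the two theorems in Section
\ref{sec:thms}. Three standard lemmas are collected in the appendix.

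\section{The Cauchy problem}\label{sec:cauchy}

\begin{proof}[Proof of Proposition \ref{local}]
Eq. \eqref{w} has the form $\dt w-\eps(\ke+i)\Delta w=G(w)$, where $G:H^{s+1}\to H^s$ is Lipschitz on
bounded sets by Lemma \ref{sob}. The semigroup $e^{t\eps(\ke+i)\Delta}$ is contractive on $H^{s+1}$ and
maps $H^s$ into $H^{s+1}$ with norm at most $1+(\eps\ke t)^{-1/2}$, which is integrable at $t=0$. The
contraction principle, applied to Duhamel's formula, therefore gives existence and uniqueness on a time
interval depending only on $s,N,\eps,\ke$ and on a bound for $\|w^0\|_{H^{s+1}}$. The blow-up criterion
follows. Finally,
\[
|\hat w(t,\xi)|\leq e^{-\eps\ke|\xi|^2t}|\hat w^0(\xi)|
+\int_0^te^{-\eps\ke|\xi|^2(t-\tau)}|\widehat{G(w)}(\tau,\xi)|\,d\tau ,
\]
and Young's inequality in time shows that $\Delta w\in L^2(0,T;H^s)$. The equation then gives the same
for $\dt w$.
\end{proof}

The next two lemmas translate statements on $w$ into statements on
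\begin{equation}\label{change}
a=\sqrt2\,\eps^{-1}(e^{2\sigma}-1),\qquad u=2\nabla\varphi .
\end{equation}

\begin{lemma}\label{dict}
Let $w^0=\sigma^0+i\varphi^0\in H^{s+1}$, and let $(a^0,u^0)$ be given by \eqref{change}. Then
\eqref{change} maps the solutions of \eqref{w} in $C([0,T],H^{s+1})$ starting from $w^0$ onto the
solutions of \eqref{au}-\eqref{fg} in $C([0,T],H^{s+1}\times H^s)$ starting from $(a^0,u^0)$.
\end{lemma}

\begin{proof}
The real and imaginary parts of $P$ are
\[
P_1=\frac{\Delta\rho}{\rho}-\frac{|u|^2}4-\frac a{\sqrt2\,\eps},\qquad
P_2=\frac{\diver(\rho^2u)}{2\rho^2},
\]
and \eqref{w} reads
\begin{equation}\label{reim}
\dt\sigma=\eps(\ke P_1-P_2),\qquad \dt\varphi=\eps(P_1+\ke P_2).
\end{equation}
As $2\rho\Delta\rho=\Delta\rho^2-2|\nabla\rho|^2$, the first equation of \eqref{reim}, multiplied by
$2\sqrt2\eps^{-1}\rho^2$, is the first equation of \eqref{au}. When $u$ is curl-free, the second
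equation of \eqref{au} is $\dt u=2\eps\nabla(P_1+\ke P_2)$. So a solution of \eqref{w} gives a solution
of \eqref{au}.

Conversely, let $(a,u)$ solve \eqref{au}. Then $u$ is curl-free. Indeed, for $N\geq2$ the functions
$\omega_{jk}=\partial_ju_k-\partial_ku_j\in C([0,T],H^1)$ vanish initially and satisfy
\[
\dt\omega_{jk}-\ke\eps\Delta\omega_{jk}+\eps u\cdot\nabla\omega_{jk}
=\eps\sum_l\big(\partial_ku_l\,\omega_{lj}-\partial_ju_l\,\omega_{lk}\big).
\]
Hence $\frac d{dt}\|\omega\|_{L^2}^2\leq C\eps\|\nabla u\|_\infty\|\omega\|_{L^2}^2$, and $\omega=0$.
Next, $\rho$ is positive and continuous, and tends to $1$ at infinity uniformly on $[0,T]$. By Lemma
\ref{sob}, $\sigma=\ln\rho\in C([0,T],H^{s+1})$ and $P_1,P_2\in C([0,T],H^{s-1})$. The function
$\varphi=\varphi^0+\eps\int_0^t(P_1+\ke P_2)\,d\tau$ satisfies $2\nabla\varphi=u$. It therefore lies in
$C([0,T],H^{s+1})$, and \eqref{reim} holds.
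\end{proof}

\begin{lemma}\label{norms}
If $\|\sigma\|\leq1$, then $\|a\|+\eps\|a\|_{H^{s+1}}\leq CS$. There is $c_0=c_0(s,N)>0$ such that, if
$\eps\|a\|\leq c_0$, then $\|\rho^2-1\|_\infty<1/2$ and $S\leq C(\|a\|+\eps\|a\|_{H^{s+1}})$.
\end{lemma}

\begin{proof}
For the first claim, apply \eqref{compo} to $h=\sigma$ and $\Phi(y)=e^{2y}-1$. For the second, use
Sobolev's embedding, and apply \eqref{compo} to $h=\eps a/\sqrt2$ and to a smooth $\Phi$ equal to
$\frac12\ln(1+y)$ for $|y|\leq1/2$.
\end{proof}

\section{Proof of Proposition \ref{lyap}}\label{sec:proof}

The regularity given by Proposition \ref{local} makes $\LL$ locally absolutely continuous and justifies
the computations below for almost every $t$. We assume that $X\leq m$.

\medskip

\textbf{Step 1}: the amplitude is controlled by the dissipation.\\
We have $2\eps^{-2}\|\sigma\|^2\leq S^2=\ps{Lw}\sigma\leq D\|\sigma\|$, whence
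\begin{equation}\label{amp}
\|\sigma\|\leq\tfrac12\eps^2D\qquad\text{and}\qquad S\leq\eps D .
\end{equation}
Also $\|\sigma\|\leq\eps X\leq\eps\nu\leq1$. So Lemma \ref{sob} gives
\begin{equation}\label{R}
\|R\|\leq C\big(\|\nabla\sigma\|^2+\|\nabla\sigma\|V+\eps^{-2}\|\sigma\|^2\big)\leq CXS\leq C\eps XD,
\qquad \big\||\nabla\varphi|^2\big\|\leq CV^2 .
\end{equation}

\medskip

\textbf{Step 2}: the energy.\\
We take the scalar product of \eqref{w} with $Lw$. Since $S^2+V^2=\ps{Lw}w$, $\ps{Lw}{iLw}=0$ and
$\operatorname{Im}Lw=-\Delta\varphi$, we get
\[
\frac1{2\eps}\frac d{dt}(S^2+V^2)+\ke D^2
=\ps{Lw}{(\ke+i)R}-\ke\ps{Lw}{|\nabla\varphi|^2}+\ps{\Delta\varphi}{|\nabla\varphi|^2}.
\]
The last term equals $-2\ps v{v\cdot\nabla v}$ with $v=\nabla\varphi$. By \eqref{R} and Lemma
\ref{kato},
\begin{equation}\label{E1}
\frac1{2\eps}\frac d{dt}(S^2+V^2)+\ke D^2\leq C\big(\eps XD^2+\ke DV^2+V^3\big).
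\end{equation}

\medskip

\textbf{Step 3}: the correction.\\
Multiplying \eqref{w} by $\ke-i$ and taking the imaginary part, we find
\[
\eps^{-1}(\ke\dt\varphi-\dt\sigma)=(1+\ke^2)\big(\Delta\varphi+2\nabla\sigma\cdot\nabla\varphi\big).
\]
The scalar product of this identity with $\varphi$ is
\[
\frac1{2\eps}\frac d{dt}\big(\ke\|\varphi\|^2-2\ps\sigma\varphi\big)+(1+\ke^2)V^2
=2(1+\ke^2)\ps{\nabla\sigma\cdot\nabla\varphi}\varphi-\eps^{-1}\ps\sigma{\dt\varphi}.
\]
By \eqref{amp}, the first term on the right is at most $C\eps DV\|\varphi\|$. For the second, \eqref{amp}
and \eqref{par} give $\la\|\sigma\|\leq\ke D/2$, while \eqref{w} and \eqref{R} give
\[
\eps^{-1}\|\dt\varphi\|\leq\sqrt2\,\|P\|\leq\sqrt2\,D+C\big(\eps XD+V^2\big).
\]
Therefore
\begin{equation}\label{E2}
\frac\la{2\eps}\frac d{dt}\big(\ke\|\varphi\|^2-2\ps\sigma\varphi\big)+\la V^2
\leq\frac{\ke D^2}{\sqrt2}+C\big(\eps XD^2+\ke DV^2+\la\eps DV\|\varphi\|\big).
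\end{equation}

\medskip

\textbf{Step 4}: conclusion.\\
Adding \eqref{E1} and \eqref{E2}, and using $1-1/\sqrt2>1/4$, we obtain
\[
\frac1{2\eps}\frac{d\LL}{dt}+\frac14\big(\ke D^2+\la V^2\big)
\leq C\big(\eps XD^2+V^3+\ke DV^2+\la\eps DV\|\varphi\|\big).
\]
Recall that $V\leq X$ and $\sqrt{\ke\la}\,\|\varphi\|\leq X$, that $m\leq\la$, and note that
$\ke m\leq\sqrt{\ke m}\leq\sqrt{\ke\la}$. The four terms on the right thus satisfy
\begin{align*}
\eps XD^2&=\frac X\nu\,\ke D^2, & V^3&\leq\frac Xm\,\la V^2,\\
\ke DV^2&\leq\frac Xm\sqrt{\ke\la}\,DV, & \la\eps DV\|\varphi\|&\leq\frac X\nu\sqrt{\ke\la}\,DV .
\end{align*}
Since $m\leq\nu$, each of them is at most $\frac Xm(\ke D^2+\la V^2)$. \qed

\section{Proofs of Theorems \ref{main} and \ref{comp}}\label{sec:thms}

\subsection{Proof of Theorem \ref{main}.}

By hypothesis $\eps\|a^0\|\leq\eps M_0\leq1/K_1$. If $K_1\geq1/c_0$, Lemmas \ref{norms} and \ref{sob}
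show that $w^0=\ln\rho(0)+i\varphi^0$ is well defined and belongs to $H^{s+1}$. Let $w$ be the solution
given by Proposition \ref{local}. Lemma \ref{norms}, together with $\la\ke\leq1$ and
$\|\varphi^0\|\leq C(\|\varphi^0\|_{L^2}+\|u^0\|)$, gives
\[
X(0)\leq C_1M_0,\qquad C_1=C_1(s,N).
\]
We set $\delta=1/(8C_0)$ and require $K_1\geq3C_1/\delta$, so that $X(0)\leq\delta m/3$.

Suppose that $X\leq\delta m$ on $[0,t]$. Integrating the inequality of Proposition \ref{lyap} and using
\eqref{equiv}, we find
\begin{equation}\label{global}
X(t)^2+\eps\int_0^t\big(\ke D^2+\la V^2\big)\,d\tau\leq4\LL(0)\leq8X(0)^2\leq\tfrac89(\delta m)^2 .
\end{equation}
Being continuous, $X$ never reaches the value $\delta m$, and \eqref{global} holds for all $t<T^*$. For
fixed $\eps$ and $\ke$, $X$ is equivalent to $\|w\|_{H^{s+1}}$. Hence $T^*=\infty$.

By Lemma \ref{dict} and the uniqueness of $w$, the pair $(a,u)$ defined by \eqref{change} is the unique
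solution of \eqref{au}-\eqref{fg}. Since $\|\sigma\|\leq\eps X\leq1$, Lemma \ref{norms} and
\eqref{global} give
\[
\|(a,u)\|_{L^\infty(H^s)}+\eps\|a\|_{L^\infty(H^{s+1})}\leq C\sup_{t\geq0}X(t)\leq K_2M_0,
\]
where $K_2$ does not depend on $K_1$. Finally we require $K_1\geq K_2/c_0$. Then
$\eps\|a(t)\|\leq c_0$, so that $\|\rho(t)^2-1\|_\infty<1/2$ for all $t\geq0$. This is the claimed bound
for $\Psi(t,x)=e^{w(\eps t,\eps x)}$. The latter solves \eqref{cgl}, and it is the only solution in
$1+C(\R_+,H^{s+1})$ with its initial value, by the contraction argument of Proposition \ref{local}. \qed

\subsection{Proof of Theorem \ref{comp}.}

The flow of \eqref{lin} is contractive on $H^s$, so \eqref{c3} follows from Theorem \ref{main}.

Let $Y=S+V$, and write $L^p_t$ for $L^p(0,t)$. We have $\|(a,u)\|\leq CY\leq CM_0$ and $\la=\mu^2/\ke$.
Hence \eqref{global} and \eqref{amp} give
\begin{equation}\label{L2}
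\|S\|_{L^2_t}\leq C\min\big(\nu^{-1/2},t^{1/2}\big)M_0,\qquad
\|Y\|_{L^2_t}\leq C\min\big(\nu^{1/2}\mu^{-1},t^{1/2}\big)M_0 .
\end{equation}
As $\Delta\rho/\rho=\Delta\sigma+|\nabla\sigma|^2$, we may write
$(f,g)=(\ke f_0,0)+\eps Q+(0,2\eps\nabla\Delta\sigma)$, where
\[
f_0=-\sqrt2\Big(2\rho^2|\nabla\sigma|^2+\rho^2\frac{|u|^2}2+a^2\Big),\quad
Q=\Big(-\diver(au),\,\nabla\big(2\ke\nabla\sigma\cdot u+2|\nabla\sigma|^2-\tfrac12|u|^2\big)\Big).
\]
By Lemma \ref{sob}, $\|f_0\|+\|Q\|_{H^{s-1}}\leq CY^2$. Since
$\ke\nu^{-1/2}=\eps\nu^{1/2}=(\eps\ke)^{1/2}$, it follows from \eqref{L2} that
\begin{equation}\label{NL}
\nu^{-1/2}\|\ke f_0\|_{L^2_t(H^s)}+\|\eps Q\|_{L^1_t(H^{s-1})}
\leq C\min\big(\ke\mu^{-1},(\eps\ke t)^{1/2}\big)\frac{M_0^2}\mu .
\end{equation}

To prove \eqref{c2}, we apply Lemma \ref{linear} to $W_{\ke\eps}$ with $k=s-j$, $h=\ke f_0$, $H=\eps Q$
and $p=2\eps\Delta\sigma$. The contributions of $h$ and $H$ are bounded by \eqref{NL}. Since
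$\|\Delta\sigma\|_{H^{s-j}}\leq C\eps^{j-1}S$, that of $p$ is at most
$C\eps^{j-1}\nu^{-1/2}\|S\|_{L^2_t}$, and \eqref{L2} gives the last term of \eqref{c2}.

To prove \eqref{c1}, we apply Lemma \ref{linear} to $W_0$ with $k=s-2$, $h=\ke f_0$, $p=0$ and
\[
H=\eps Q+\ke\eps\Delta(a,u)+(0,2\eps\nabla\Delta\sigma).
\]
The norm in $L^1_t(H^{s-2})$ of the last two terms is at most
\[
C\eps t^{1/2}\big(\ke\|Y\|_{L^2_t}+\|S\|_{L^2_t}\big)\leq C(\eps\ke t)^{1/2}\big(\ke\mu^{-1}+\nu^{-1}\big)M_0
\leq C(\eps\ke t)^{1/2}\mu^{-1}M_0 .
\]
Together with \eqref{NL}, this gives \eqref{c1}. \qed

\section{Appendix}

\subsection{Inequalities in Sobolev spaces.}

We quote the following textbook facts, see \cite[Section 2.8]{BCD}.

\begin{lemma}\label{sob}
Let $r>N/2$. Then $H^r(\RN)$ embeds into $L^\infty(\RN)$, and
$\|hk\|_{H^r}\leq C(r,N)\|h\|_{H^r}\|k\|_{H^r}$. If $\Phi\in C^\infty(\R)$ and $\Phi(0)=0$, then
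$h\mapsto\Phi(h)$ maps the real-valued functions of $H^r$ into $H^r$, and is Lipschitz on bounded sets.
\end{lemma}

Applying the lemma to $\Phi$, to $\Phi'-\Phi'(0)$ and to $\Phi(y)/y-\Phi'(0)$, we obtain for
$\|h\|\leq1$
\begin{equation}\label{compo}
\|\Phi(h)\|\leq C\|h\|,\qquad \|\nabla\Phi(h)\|\leq C\|\nabla h\|,\qquad
\|\Phi(h)-\Phi'(0)h\|\leq C\|h\|^2,
\end{equation}
where $C$ also depends on $\Phi$.

The next lemma is Kato's inequality \cite{Kato,KP}. We recall its proof.

\begin{lemma}\label{kato}
If $s>1+N/2$ and $v\in H^{s+1}(\RN,\RN)$, then $|\ps v{v\cdot\nabla v}|\leq C\|v\|^3$.
\end{lemma}

\begin{proof}
An integration by parts gives
\[
\ps v{v\cdot\nabla v}=-\frac12\int_{\RN}(\diver v)|\Lambda^sv|^2
+\int_{\RN}\Lambda^sv\cdot[\Lambda^s,v\cdot\nabla]v .
\]
Let $\ell(\xi)=(1+|\xi|^2)^{1/2}$. By the mean value theorem,
\[
|\ell(\xi)^s-\ell(\eta)^s|\,|\eta|\leq C\big(\ell(\xi-\eta)^s|\eta|+|\xi-\eta|\,\ell(\eta)^s\big).
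\]
So the Fourier transform of $[\Lambda^s,v\cdot\nabla]v$ is bounded by
$C(\ell^s|\hat v|)*(|\xi||\hat v|)$. By Young's inequality, both integrals are bounded by
$C\||\xi|\hat v\|_{L^1}\|v\|^2$. Finally $\||\xi|\hat v\|_{L^1}\leq C\|v\|$, because $s-1>N/2$.
\end{proof}

\subsection{An estimate for the linear system.}

This last lemma is used only for Theorem \ref{comp}.

\begin{lemma}\label{linear}
Let $k\in\R$, $\gamma\geq0$ and $h,H,p\in C(\R_+,H^k)$, with $p=0$ if $\gamma=0$. Suppose that
$W=(\alpha,\beta)\in C(\R_+,H^{k+1})$ vanishes at $t=0$ and solves \eqref{lin} with right-hand side
$(h,\nabla p)+H$. Then
\[
\|W\|_{L^\infty_t(H^k)}\leq C\big(\nu^{-1/2}\|h\|_{L^2_t(H^k)}+\|H\|_{L^1_t(H^k)}
+\gamma^{-1/2}\|p\|_{L^2_t(H^k)}\big),
\]
where the last term is omitted if $p=0$.
\end{lemma}

\begin{proof}
The first-order terms are skew-symmetric, so that
\[
\frac12\frac d{dt}\|W\|_{H^k}^2+2\nu\|\alpha\|_{H^k}^2+\gamma\|\nabla W\|_{H^k}^2
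\leq\|h\|_{H^k}\|\alpha\|_{H^k}+\|p\|_{H^k}\|\nabla\beta\|_{H^k}+\|H\|_{H^k}\|W\|_{H^k}.
\]
We absorb $\|\alpha\|_{H^k}$ and $\|\nabla\beta\|_{H^k}$ into the left-hand side by Young's inequality,
integrate in time, and take the supremum over $[0,t]$.
\end{proof}

\end{document}
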